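# Hopf solitons of arbitrary charge as ground states of rotating Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hopf soliton with any pair of winding numbers can be the unique ground state of a rotating single-component Bose-Einstein condensate. For every repulsive coupling and every nonzero rotation rate below the radial trap frequency, we construct a smooth scalar trap whose ground state vanishes exactly on a ring of charge $S$ and an axial line of charge $m$. The multiply charged cores do not split, and the state is nonlinearly stable for all times. The same construction realizes every knot and link, with arbitrary charges, as the complete vortex set of a ground state.

## I. Introduction

In an atomic Bose-Einstein condensate (BEC), quantized circulation is carried by lines on which the wave function vanishes. These lines may be straight, closed or knotted. A single-component Hopf soliton, or Hopfion, combines two of them: a ring of charge $S$ and a line of charge $m$ that threads it.

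The stability of Hopfions has been studied mainly by numerical methods. Kartashov *et al.* [1] found stable states with $S=1$ and $m=0,1$ in a medium with spatially growing repulsion. Bidasyuk *et al.* [2] stabilized $S=m=1$ in a rotating trap shaped by two laser beams, within a narrow interval of rotation rates. In their trap the states with $S=2$ or $m=2$ broke up. Bisset *et al.* [3] obtained spectral stability in a parabolic trap at rest. More recently, the Lee-Huang-Yang nonlinearity has given stable Hopfions with $S=1$ and $m\le7$ in a toroidal trap [4], and with $S=1$ and $m\le4$ in a harmonic trap, where no state with $S>1$ was found [5].

All these Hopfions are excited states. So are the knotted vortices constructed for the harmonic oscillator [6]. Knotted ground-state vortices have been seen numerically in synthetic magnetic fields that are themselves knotted [7].

In this paper we show that uniform rotation and a scalar potential suffice to make a Hopfion of any charge $(S,m)$ the absolute energy minimum. We fill the cloud with thin sheets of low density, perpendicular to the velocity that the desired state would have in the rotating frame. The condensate then selects the one phase that produces no flow along the sheets.

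Several of our tools are borrowed. The approximation of anisotropic media by isotropic ones goes back to Marino and Spagnolo [8]. Greenleaf *et al.* [9] converted such media into Schrödinger potentials for cloaking. Our oscillatory corrections follow Nash [10], and compensating the nonlinearity by a potential is a known device [11].

## II. Model

We use the dissipative Gross-Pitaevskii equation in the rotating frame, in the oscillator units of Ref. [2]:

$$
(i-\gamma)\partial_t\Phi=\left[-\tfrac12\nabla^2+V-\Omega L_z+g|\Phi|^2-\mu\right]\Phi . \tag{1}
$$

Here $g\ge0$, $\gamma\ge0$ and $0<|\Omega|<1$. Cylindrical coordinates are $(r,\theta,z)$. All traps are bounded perturbations of $V_h=\frac12(r^2+4z^2)$. The energy

$$
E[\Phi]=\int\left\{\tfrac12|\nabla\Phi|^2+V|\Phi|^2-\Omega\,\mathrm{Re}(\bar\Phi L_z\Phi)+\tfrac g2|\Phi|^4\right\}d\mathbf r
$$

is defined on $\mathcal H=\{\Phi\in H^1:|\mathbf r|\Phi\in L^2\}$, which embeds compactly in $L^2$. We write $\|\cdot\|$ for the $L^2$ norm. A ground state minimizes $E$ at fixed $N=\|\Phi\|^2$. Uniqueness is always meant up to a constant phase.

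Put $\mathbf A=\Omega(-y,x,0)$ and $D=\nabla-i\mathbf A$. Then

$$
2\left(-\tfrac12\nabla^2+V-\Omega L_z-\mu\right)=-D^2+U,\qquad U=2(V-\mu)-\Omega^2r^2 .
$$

A function $\psi=\sqrt\rho\,e^{i\varphi}$ has velocity $\mathbf v=\nabla\varphi-\mathbf A$ and current $\mathbf j=\rho\mathbf v$. They satisfy

$$
\nabla\times\mathbf v=-2\Omega\mathbf e_z,\qquad \mathrm{Im}(\bar\psi D^2\psi)=\nabla\cdot\mathbf j . \tag{2}
$$

We call a Schwartz function $\psi_*$, with zero set $Z$ and velocity $\mathbf v_*$, a *target* if it has two properties.

- **(T1)** Outside some compact set $C_0\subset\mathbb R^3\setminus Z$, it solves $(-\frac12\nabla^2+V_*-\Omega L_z-\mu)\psi_*=0$, where $\mu$ is real and $V_*-V_h$ is real, smooth and compactly supported.
- **(T2)** $Z$ has measure zero. Every compact subset of $\mathbb R^3\setminus Z$ lies in the interior of a compact connected region $M\subset\mathbb R^3\setminus Z$ with smooth boundary, such that $\mathbf v_*\ne0$ on $\partial M$.

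Thus a target needs to solve an equation only near its vortices and near infinity.

**Theorem.** *Let $\psi_*$ be a target with $\|\psi_*\|^2=N$, and let $\epsilon>0$. There are a real $W\in C_c^\infty(\mathbb R^3)$ and a state $\Psi$ with $\|\Psi\|^2=N$ such that:*

*(i) $\Psi=Fe^{i\eta}\psi_*$, with $F>0$ and $\eta$ real and smooth. Outside a compact subset of $\mathbb R^3\setminus Z$, $F$ is constant and $\eta=0$. Moreover, $|\eta|<\epsilon$ and $\|\Psi-\psi_*\|<\epsilon$.*

*(ii) In the fixed trap $V=V_h+W-g|\Psi|^2$, the state $\Psi$ is the unique ground state. For some $\kappa>0$ and all $\Phi\in\mathcal H$ with $\|\Phi\|^2=N$,*

$$
E[\Phi]-E[\Psi]\ge\kappa\min_\alpha\|\Phi-e^{i\alpha}\Psi\|_{\mathcal H}^2 . \tag{3}
$$

**Corollary.** *For every $0<|\Omega|<1$, $g\ge0$ and $N>0$, each of the following is the complete vortex set of the unique ground state in such a trap:*

*(a) any circle $r=r_0$, $z=0$ with any charge $S\ne0$, together with the $z$ axis with any charge $m$ (the axis is absent if $m=0$);*

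*(b) any real-analytic oriented link, with any positive integer charges on its components.*

Every link type has an analytic representative. For $g=0$, part (b) concerns the lowest eigenfunction of a Schrödinger operator in a uniform magnetic field.

## III. Energetic stability of Hopfions

We first make the target an approximate ground state of an anisotropic linear problem. We then imitate that problem by a scalar potential, restore the cores exactly, and add the interaction.

### A. Preliminaries

Let $H_*=-D^2+U_*$ be the operator associated with $V_*$ and $\mu$. Choose a connected open set $G\supset C_0$, with $\overline G\cap Z=\emptyset$, that is the interior of a finite union of closed grid cubes. By (T2), $G$ can contain any given compact subset of $\mathbb R^3\setminus Z$. We take it so large that $\int_{\mathbb R^3\setminus G}|\psi_*|^2$ is as small as we wish and

$$
\langle y,H_*y\rangle\ge\|y\|^2\quad\text{for all }y\in\mathcal H\text{ vanishing on }G. \tag{4}
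$$

If (4) failed along an exhaustion of $\mathbb R^3\setminus Z$, normalized counterexamples would be bounded in $\mathcal H$. A subsequence would converge in $L^2$ to a normalized function vanishing almost everywhere, which is impossible.

We make two adjustments inside $G$. First, let $\zeta$ be a sum of smooth bumps, one for each cube, with $\zeta=0$ outside $G$ and $\partial_z\zeta\ne0$ almost everywhere in $G$. For different $\tau$, the sets $\{v_{*z}+\tau\partial_z\zeta=0\}\cap G$ are disjoint up to null sets. All but countably many of them are therefore null. Replacing $\psi_*$ by $e^{i\tau\zeta}\psi_*$ with a suitable small $\tau$, we may assume

$$
v_{*z}\ne0\quad\text{almost everywhere in }G. \tag{5}
$$

Second, we redefine $U_*$ in $G$ as $\mathrm{Re}(D^2\psi_*/\psi_*)$. It remains smooth, and (4) is unaffected. Now $H_*\psi_*$ vanishes outside $G$, and $\langle\psi_*,H_*\psi_*\rangle=0$.

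Fix $M$ as in (T2) with $\overline G$ in its interior. Choose a smooth $f>0$ that equals $|\psi_*|$ on $G$ and equals $1$ outside a compact subset of the interior of $M$. Put

$$
u_*=\psi_*/f,\qquad P_*=f^2U_*-f\nabla^2f,\qquad 4\Lambda=\min f^2 .
$$

For a real, symmetric, bounded and uniformly positive matrix field $a$, define $L[a,P]=-D\cdot aD+P$ through its quadratic form. We always take $P-P_*$ real and bounded, so the form domain is $\mathcal H$ and the spectrum is discrete. For a smooth scalar $w>0$,

$$
L[w^2,\,w^2U-w\nabla^2w]\,u=w\,(-D^2+U)(wu). \tag{6}
$$

In particular, $L_*=L[f^2,P_*]$ has a form $Q_*$ with $Q_*[u_*]=0$, and $L_*u_*=0$ outside $G$. Together with (4), this gives

$$
Q_*[cu_*+y]=Q_*[y]\ge4\Lambda\|y\|^2\quad(c\in\mathbb C,\ y=0\text{ on }G). \tag{7}
$$

We need one estimate that does not involve an upper bound on $a$.

**Lemma 1.** *Let $L=L[a,P]$ with $a\ge c_0I$ and $P\ge-c_1$. If $\|e\|+\|Le\|\le c_2$, then $\|e\|_\infty\le C\|e\|^{1/4}$, where $C$ depends only on $c_0,c_1,c_2$.*

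*Proof.* For $h>0$, let $y=(|e|-h)_+$ and let $\nu(h)$ be the volume of $\{|e|>h\}$. Test $Le$ against $e(1-h/|e|)_+$. The diamagnetic and Hölder inequalities give

$$
c_0\|\nabla y\|^2\le\int(|Le|+c_1|e|)\,y\le C\|y\|_6\,\nu(h)^{1/3}.
$$

By Sobolev's inequality, $\nu(h')\le C(h'-h)^{-6}\nu(h)^2$ for $h'>h$. Iterating over the levels $h+d(1-2^{-n})$ shows that $\nu(h+d)=0$ for $d=C\nu(h)^{1/6}$. Now use $\nu(h)\le\|e\|^2/h^2$ and take $h=\|e\|^{1/4}$. ∎

### B. Selection of the phase

On $G$, let $\Pi$ be the orthogonal projection onto the plane normal to $\mathbf v_*$. It is defined almost everywhere by (5). Set $\Pi=0$ outside $G$. For $K>0$ consider

$$
L^K=L[f^2(I+K\Pi),P_*],\qquad Q^K[u]=Q_*[u]+K\int_Gf^2|\Pi Du|^2 .
$$

Since $|u_*|=1$ on $G$, we have $Du_*=i\mathbf v_*u_*$ there. Hence $\Pi Du_*=0$ and $L^Ku_*=L_*u_*$.

**Lemma 2.** *As $K\to\infty$, the lowest eigenvalue of $L^K$ tends to zero, and the second is eventually at least $3\Lambda$. The suitably normalized lowest eigenfunction tends to $u_*$ in $L^2$ and uniformly.*

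*Proof.* Suppose that $u\in\mathcal H$ satisfies $\Pi Du=0$ on $G$, and write $u=u_*\phi$ there. Then $\mathbf v_*\times\nabla\phi=0$. Taking the divergence in the sense of distributions and using (2), we find

$$
0=\nabla\phi\cdot(\nabla\times\mathbf v_*)=-2\Omega\,\partial_z\phi .
$$

Thus $\nabla\phi$ is parallel to $\mathbf v_*$ and has no $z$ component. By (5), $\nabla\phi=0$. Since $G$ is connected, $u=cu_*+y$ with $y=0$ on $G$. This is the step that requires rotation.

A normalized sequence with $Q^K$ bounded above has a subsequence converging weakly in $\mathcal H$ and strongly in $L^2$. Its limit satisfies $\Pi Du=0$ and $Q_*[u]\le\liminf Q^K$.

The lowest eigenvalue is nonpositive, because $Q^K[u_*]=0$. By (7), every limit of lowest eigenfunctions is therefore a multiple of $u_*$, and the eigenvalue tends to zero.

If the second eigenvalue stayed below $3\Lambda$ along a sequence, we would obtain a two-dimensional space of functions $cu_*+y$ on which $Q_*\le3\Lambda\|\cdot\|^2$. It would contain a nonzero element with $c=0$, contradicting (7).

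Finally, apply Lemma 1 to the difference between the eigenfunction and $u_*$. This is allowed because $L^Ku_*$ does not depend on $K$. ∎

### C. Realization by a scalar potential

We use standard facts about H-convergence of uniformly bounded and uniformly positive symmetric matrix fields [12].

- If $b_n$ H-converges to $b$, then $b_n\mathbf X_n\rightharpoonup b\mathbf X$ whenever $\mathbf X_n\rightharpoonup\mathbf X$ in $L^2_{\rm loc}$ and both $\nabla\times\mathbf X_n$ and $\nabla\cdot(b_n\mathbf X_n)$ are bounded in $L^2_{\rm loc}$.
- H-convergence is local, and it follows from convergence almost everywhere.
- A periodic stack of scalar layers with vanishing period has an H-limit. It equals the harmonic mean across the layers and the arithmetic mean along them.

**Lemma 3.** *If $b_n$ H-converges to $b$, the eigenvalues of $L[f^2b_n,P_*]$ converge to those of $L[f^2b,P_*]$. If the lowest limiting eigenvalue is simple, the suitably normalized lowest eigenfunctions converge in $L^2$ and uniformly on $M$.*

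*Proof.* Fix a large constant $c$. Let $y_n\rightharpoonup y$ in $L^2$, and solve $(L[f^2b_n,P_*]+c)u_n=y_n$. The $u_n$ are bounded in $\mathcal H$, so a subsequence converges weakly in $\mathcal H$, and strongly in $L^2$, to some $u$.

The field $\mathbf X_n=f^2Du_n$ has curl bounded in $L^2_{\rm loc}$. The equation gives the same bound for $\nabla\cdot(b_n\mathbf X_n)$. Hence $(L[f^2b,P_*]+c)u=y$. Since this holds for every weakly convergent sequence $y_n$, the resolvents converge in norm. This proves the convergence of eigenvalues and of eigenfunctions in $L^2$.

The real and imaginary parts of the eigenfunctions solve uniformly elliptic equations in divergence form. Their right sides are the divergence of a field bounded in $L^6_{\rm loc}$, plus a function bounded in $L^2_{\rm loc}$. The De Giorgi-Nash estimate [13, Theorem 8.24] gives a common Hölder bound on $M$, and hence uniform convergence. ∎

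Fix a small volume fraction $\vartheta>0$. By continuity, there are $\beta_-\in(\vartheta,1)$ and $\beta_+>1+K$ with

$$
\frac{\vartheta}{\beta_-}+\frac{1-\vartheta}{\beta_+}=1,\qquad \vartheta\beta_-+(1-\vartheta)\beta_+=1+K .
$$

We approximate $I+K\Pi$ in three steps, applying Lemma 3 each time.

1. Subdivide $G$ into small cubes, and freeze $\Pi$ in each at a point where $\mathbf v_*\neq0$.
2. Fill each cube with fine layers normal to the frozen velocity, with values $\beta_-$ and $\beta_+$ in proportions $\vartheta$ and $1-\vartheta$.
3. Smooth the resulting scalar near its jumps, keeping it equal to $1$ outside $G$.

For any $\varepsilon_0>0$, Lemmas 2 and 3 thus provide $K$ and a smooth scalar $b$ with the following properties. We have $\vartheta\le b\le\beta_+$, with $b=1$ outside $G$. On $G$, $b=\beta_+$ except on a set of volume at most $2\vartheta|G|$. The operator $L_0=L[f^2b,P_*]$ has second eigenvalue at least $2\Lambda$, and its lowest eigenpair satisfies

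$$
|\lambda_0|+\|u_0-u_*\|+\sup_M|u_0-u_*|\le\varepsilon_0 . \tag{8}
$$

### D. Exact restoration of the cores

Estimate (8) is not enough, since an arbitrarily small error can split a multiple core or create vortices in the tails. We now remove the error outside $M$ completely.

For points of $M$, let $t$ be the distance to $\partial M$. Choose $\delta_0<1$ so that the collar $t\le3\delta_0$ misses $\overline G$, and so that on it $t$ is smooth, $f=1$ and $\mathbf v_*\ne0$. Put

$$
\delta_n=2^{-n}\delta_0,\qquad T_n=\{\delta_n\le t\le2\delta_n\},\qquad X_n=(\mathbb R^3\setminus M)\cup\{t\le2\delta_n\}.
$$

We construct operators $L_n=L[f^2b,P_n]$, with $P_n$ smooth and $P_n=P_*$ on $X_n$, whose lowest eigenpairs obey

$$
|\lambda_n|+\|u_n-u_*\|_{L^2(X_n)}\le\varepsilon_n . \tag{9}
$$

**Lemma 4.** *Let $k\ge0$ be an integer and $\sigma=1/(4k+8)$. There are constants $C,q$, independent of $n$, $K$ and $b$, with the following property. Suppose that (9) holds and*

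$$
C\delta_n^{-q}\le\varepsilon_n^{-\sigma/2}. \tag{10}
$$

*Then there are a smooth real $p_n$ vanishing on $X_{n+1}$ and a smooth $u'$ equal to $u_*$ on $X_{n+1}$ such that*

$$
\|p_n\|_{C^k}+\|u'-u_n\|\le C\delta_n^{-q}\varepsilon_n^{1/4},\qquad
\|(L_n+p_n)u'\|\le C\delta_n^{-q}\varepsilon_n^{1+\sigma}.
$$

*Proof.* Write $\delta=\delta_n$, $\varepsilon=\varepsilon_n$ and $\ell=\varepsilon^\sigma$. In this proof, $O(h)$ means a bound $C\delta^{-q}h$. A function is *slow of size* $h$ if all its derivatives, up to a sufficiently high order depending on $k$, are $O(h)$.

*Cutting off.* On $T_n$ we have $H_*(u_n-u_*)=\lambda_nu_n$. By interior elliptic estimates, $u_n-u_*$ is slow of size $\varepsilon$ on the middle half of $T_n$. Let

$$
\psi=u_*+\chi(t)(u_n-u_*),
$$

where $\chi$ rises from $0$ to $1$ within the middle third and $\psi=u_*$ outside $M$. On the middle half, the density $\rho$ and velocity $\mathbf v$ of $\psi$ are slow of size $1$. By (10), they are bounded away from zero. The function $\nabla\cdot(\rho\mathbf v)$ on $T_n$ is slow of size $\varepsilon$ and supported in the middle third.

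Its integral over each component of $T_n$ is zero, because both boundary fluxes vanish. Indeed, the current $f^2b\,\mathrm{Im}(\bar u_nDu_n)$ is divergence free in all of space. Also, since $M$ is connected, each component of $\partial M$ is the whole boundary of a component of $\mathbb R^3\setminus M$. There the current of $u_*$ is divergence free and rapidly decaying.

Consequently $\nabla\cdot(\rho\mathbf v)=\nabla\cdot\mathbf R$, with $\mathbf R$ slow of size $\varepsilon$ and supported in the middle third. To construct $\mathbf R$, let $J$ be the Jacobian of the collar coordinates, and put $d=J\nabla\cdot(\rho\mathbf v)$ and $\bar d=\int d\,dt$. Solve $\nabla^2_{\partial M}\omega=\bar d$. With a bump $\chi_0(t)$ of unit integral in the middle third, take

$$
J\mathbf R^{\rm tan}=\chi_0\nabla_{\partial M}\omega,\qquad JR^t=\int_0^t(d-\chi_0\bar d)\,dt' .
$$

*Choice of amplitudes.* Let $\mathbf k_1,\dots,\mathbf k_6$ be the unit vectors $(\mathbf e_a\pm\mathbf e_{a'})/\sqrt2$ with $a<a'$. The matrices $\mathbf k_i\otimes\mathbf k_i$ form a basis of the symmetric matrices, and their sum is $2I$. The symmetric matrix

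$$
B=\frac{\mathbf R\otimes\mathbf v+\mathbf v\otimes\mathbf R}{\rho|\mathbf v|^2}-\frac{(\mathbf R\cdot\mathbf v)\,\mathbf v\otimes\mathbf v}{\rho|\mathbf v|^4}
=\sum_ic_i\,\mathbf k_i\otimes\mathbf k_i
$$

satisfies $\rho B\mathbf v=\mathbf R$. Put $c=\varepsilon+2\max_i\|c_i\|_\infty$. Take a cutoff $\chi_1(t)$ supported inside the middle half and equal to $1$ on the middle third. Define

$$
\alpha_i=\chi_1\sqrt{2(c+c_i)},\qquad s_0=2c\chi_1^2 .
$$

These functions are slow of sizes $\sqrt\varepsilon$ and $\varepsilon$, respectively. They satisfy

$$
\mathbf R+\rho s_0\mathbf v-\tfrac12\rho\sum_i\alpha_i^2(\mathbf k_i\cdot\mathbf v)\mathbf k_i=0 . \tag{11}
$$

*Oscillatory correction.* Let $\mathbf k\ne0$ be fixed, and let $a$ be slow of size $h$ and supported inside the middle half. The equation $\nabla\cdot(\rho\nabla\eta)=ae^{i\mathbf k\cdot\mathbf r/\ell}$ can be solved up to $O(h\ell^{j})$, for any fixed $j$, without enlarging the support. The choice

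$$
\eta=-\frac{\ell^2a}{\rho|\mathbf k|^2}\,e^{i\mathbf k\cdot\mathbf r/\ell}
$$

leaves an error of the same form, with amplitude slow of size $h\ell$, and one repeats this $j$ times.

Set $s_1=\sum_i\alpha_i\cos(\mathbf k_i\cdot\mathbf r/\ell)$. By this procedure, choose a real $\eta_1$ with

$$
\nabla\cdot[\rho(s_1\mathbf v+\nabla\eta_1)]=O(\varepsilon\ell).
$$

Its gradient is

$$
\nabla\eta_1=-\sum_i\alpha_i(\mathbf k_i\cdot\mathbf v)\mathbf k_i\cos(\mathbf k_i\cdot\mathbf r/\ell)
$$

plus oscillations with the same wave vectors and slow amplitudes of size $\sqrt\varepsilon\,\ell$.

It follows that the nonoscillating part of $s_1\nabla\eta_1$ is $-\frac12\sum_i\alpha_i^2(\mathbf k_i\cdot\mathbf v)\mathbf k_i$, up to a slow term of size $\varepsilon\ell$. The rest oscillates with nonzero wave vectors $(\mathbf k_i\pm\mathbf k_{i'})/\ell$ and slow amplitudes of size $\varepsilon$. A second real phase $\eta_2$, with slow amplitudes of size $\varepsilon\ell$, cancels the contribution of this rest to $\nabla\cdot(\rho s_1\nabla\eta_1)$ up to $O(\varepsilon\ell)$.

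Now put $u'=\psi\sqrt{1+s_0+s_1}\,e^{i(\eta_1+\eta_2)}$. Its current is

$$
\mathbf j'=\rho\mathbf v+\rho(s_1\mathbf v+\nabla\eta_1)+\rho(s_0\mathbf v+s_1\nabla\eta_1+\nabla\eta_2)
+\rho\,[s_0\nabla\eta_1+(s_0+s_1)\nabla\eta_2].
$$

The last term has divergence $O(\varepsilon^{3/2}/\ell)=O(\varepsilon\ell)$. By (11) and the choice of the two phases, the other terms together also have divergence $O(\varepsilon\ell)$.

*The potential.* Define $p_n=-\mathrm{Re}(L_nu'/u')$ on the middle half. Extend it by $-\lambda_n$ on the side where $u'=u_n$, and by $0$ on the side where $u'=u_*$. This function is smooth. By (2), the residual is confined to the middle half and equals

$$
(L_n+p_n)u'=-i\,\frac{\nabla\cdot\mathbf j'}{\overline{u'}}=O(\varepsilon^{1+\sigma}).
$$

There, derivatives of $u'-u_*$ of order $j\le k+2$ are $O(\sqrt\varepsilon\,\ell^{-j})$. Hence $\|p_n\|_{C^k}=O(\sqrt\varepsilon\,\ell^{-k-2})=O(\varepsilon^{1/4})$, and $\|u'-u_n\|=O(\sqrt\varepsilon)$. ∎

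We iterate with $P_{n+1}=P_n+p_n$. As long as $\sum\|p_n\|_\infty\le\Lambda$, the second eigenvalue remains at least $\Lambda$. Let $u_{n+1}$ be the projection of $u'$ on the lowest eigenvector of $L_{n+1}$. The spectral theorem gives

$$
\Lambda\|u'-u_{n+1}\|\le\|L_{n+1}u'\|,\qquad |\lambda_{n+1}|\,\|u_{n+1}\|\le\|L_{n+1}u'\| .
$$

Enlarge $C$ in (10) to absorb fixed constants. As long as $\|u_n-u_*\|\le\frac12\|u_*\|$, we obtain (9) at the next step, with

$$
\varepsilon_{n+1}=\varepsilon_n^{1+\sigma/2}\le\tfrac12\varepsilon_n,\qquad
\|p_n\|_{C^k}+\|u_{n+1}-u_n\|\le\varepsilon_n^{1/8}. \tag{12}
$$

The sum of the increments is at most $C\varepsilon_0^{1/8}$, so both provisos hold for small $\varepsilon_0$.

We start with $k=0$. Since $\delta_n$ decreases only geometrically, (10) holds at every step if $\varepsilon_0$ is small. Moreover, $\varepsilon_n$ decays faster than any power of $\delta_n$. We may therefore raise $k$ by one at a sufficiently late step and keep (10) from then on. We do so infinitely often.

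The potentials then converge in every $C^k$ norm to a smooth $P_\infty$, equal to $P_*$ outside $M$. The $u_n$ converge in $L^2$ to a nonzero $u_\infty$ with

$$
L[f^2b,P_\infty]u_\infty=0,\qquad u_\infty=\psi_*\ \text{outside }M. \tag{13}
$$

The second eigenvalue is at least $\Lambda$, so zero is the lowest eigenvalue and is simple.

Finally, apply Lemma 1 to $u_\infty-u_0$, using $L_0(u_\infty-u_0)=-(P_\infty-P_*)u_\infty-\lambda_0u_0$. Its constants do not depend on $K$ or on the layering, because $b\ge\vartheta$. Together with (8), it shows that $u_\infty/u_*\to1$ uniformly on $M$ as $\varepsilon_0\to0$.

### E. Proof of the Theorem

Let $w=f\sqrt b$ and $U=(P_\infty+w\nabla^2w)/w^2$. By (6) and (13), the operator $H=-D^2+U$ is nonnegative, and its kernel is spanned by

$$
\beta_+^{-1/2}wu_\infty=\sqrt{b/\beta_+}\;\frac{u_\infty}{u_*}\;\psi_* .
$$

Let $\Psi$ be this function normalized to $N$. The ratio $u_\infty/u_*$, set equal to $1$ outside $M$, is smooth and uniformly close to $1$. Also,

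$$
\left\|\left(\sqrt{b/\beta_+}-1\right)\psi_*\right\|^2\le\int_{\mathbb R^3\setminus G}|\psi_*|^2+2\vartheta|G|\,\|\psi_*\|_\infty^2 .
$$

Choosing $G$, $\tau$, $\vartheta$ and $\varepsilon_0$ in this order proves (i).

Since $U=U_*$ outside $M$, we have $\mu+\frac12(U+\Omega^2r^2)=V_h+W$ with $W\in C_c^\infty$. In the trap $V=V_h+W-g|\Psi|^2$, the free energy $\mathcal F[\Phi]=E[\Phi]-\mu\|\Phi\|^2$ obeys the exact identity

$$
\mathcal F[\Phi]-\mathcal F[\Psi]=\tfrac12\langle\Phi,H\Phi\rangle+\tfrac g2\int\left(|\Phi|^2-|\Psi|^2\right)^2 . \tag{14}
$$

Write $\Phi=c\Psi+\Phi_\perp$, with $\Phi_\perp$ orthogonal to $\Psi$ in $L^2$. The operator $H$ has a spectral gap, and a shift of its form controls the norm of $\mathcal H$. Hence $\langle\Phi,H\Phi\rangle\ge\kappa'\|\Phi_\perp\|_{\mathcal H}^2$ for some $\kappa'>0$. If $\|\Phi\|^2=N$, then also $(1-|c|)\sqrt N\le\|\Phi_\perp\|$. This proves (3). ∎

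### F. Proof of the Corollary

It remains to exhibit the targets. Their normalization is immaterial.

*Hopfions.* Reflection in $z$ reverses the sign of $S$, so let $S\ge1$. Near the ring we take

$$
\psi_{\rm in}=e^{im\theta}r^{-1/2}(r-r_0+iz)^S .
$$

It solves the linear equation exactly, with the potential $\mu+\Omega m+(1-4m^2)/(8r^2)$. Its velocity does not vanish off the ring.

Near the axis and at infinity we use a superposition of degenerate oscillator states, in the spirit of Ref. [3]:

$$
\psi_{\rm out}=r^{|m|}e^{im\theta}e^{-r^2/2-z^2}\left[(r^2-|m|-1)\,h_{S-1}(z)+ih_S(z)\right].
$$

Here $h_j(z)$ is the $j$th Hermite polynomial evaluated at $\sqrt2z$. This function solves the linear equation in $V_h$ with $\mu=|m|+2S+2-\Omega m$.

In the $(r,z)$ half-plane, the bracket has exactly $S$ zeros, at $r^2=|m|+1$, $h_S=0$. Each has positive Jacobian, because $h_S'$ is a positive multiple of $h_{S-1}$. Thus $\psi_{\rm out}$ and $\psi_{\rm in}$ have the same winding $S$ on any curve enclosing these zeros and $(r_0,0)$. In an annulus of such curves, $\log(\psi_{\rm out}/\psi_{\rm in})$ is single valued. Interpolating it with a cutoff gives a function $\psi_*$ with the required zeros and property (T1).

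Off the zeros of $\psi_{\rm out}$, its radial and axial velocities are nonzero multiples of

$$
r\,h_Sh_{S-1}\qquad\text{and}\qquad(r^2-|m|-1)(h_{S-1}h_S'-h_Sh_{S-1}').
$$

The last factor is positive by the Christoffel-Darboux identity. The two components therefore vanish together only on finitely many circles. So (T2) holds with $M$ a large solid torus (a large ball if $m=0$) from which a thin tube around the ring has been removed.

*Links.* We solve a Cauchy problem on a ribbon, a technique of Enciso and Peralta-Salas [14]. Near a component of charge $S$, take analytic coordinates $(s,\xi_1,\xi_2)$ from an oriented orthonormal normal frame, with $s$ of period $2\pi$. The Cauchy-Kovalevskaya theorem solves $D^2\psi=0$ near the curve with the data

$$
\psi=e^{ils}\xi_1^S,\qquad\partial_{\xi_2}\psi=iSe^{ils}\xi_1^{S-1}\qquad\text{on }\xi_2=0,
$$

where $l$ is an integer. The lowest Taylor term of $\psi$ in $(\xi_1,\xi_2)$ is a harmonic polynomial, so it is determined by these data. Thus

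$$
\psi=e^{ils}(\xi_1+i\xi_2)^S+O(|\xi|^{S+1}).
$$

In a thin tube, $\psi$ vanishes only on the curve, and its velocity has magnitude asymptotic to $S/|\xi|$.

Half the sum of the solid angles subtended by the components, weighted by their charges, defines a phase on the complement of the link with the prescribed meridional windings. Choose each $l$ to match the longitudinal winding of this phase. Outside a large ball use $\psi_{\rm out}$ with $m=0$ and $S=1$. Interpolation of logarithms again gives (T1). Property (T2) holds with $M$ a large ball minus thin tubes. ∎

### G. Necessity of rotation and of broken symmetry

Suppose that a unique ground state has a horizontal ring centered on the axis, with $S\ne0$. Then three conditions must hold.

1. The rotation rate is nonzero. Otherwise $|\Psi|$ would also be a minimizer, and the phase would be constant.
2. The trap is not axisymmetric. Otherwise uniqueness would give $\Psi=e^{im\theta}u(r,z)$. Then $e^{im\theta}|u|$ would also be a minimizer, forcing $S=0$.
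3. The trap is not symmetric under reflection in the plane of the ring. Otherwise $\Psi$ would be even or odd. The reflection reverses a small meridional loop around the ring, so $S=-S$.

The trap of Ref. [2] has both symmetries. This explains why a different geometry is needed.

## IV. Dynamics of Hopfions

For $\gamma=0$, $g\ge0$ and a smooth trap with bounded derivatives of order two and higher, Eq. (1) is globally well posed in $\mathcal H$ and conserves $N$ and $E$ [15]. Our traps are of this type. By (14), $\|\Phi_\perp(t)\|_{\mathcal H}^2$ is bounded for all times by a constant times $\mathcal F[\Phi(0)]-\mathcal F[\Psi]$. Conservation of $N$ controls $|c|$. Thus a solution that starts sufficiently near $\Psi$ stays near the circle $\{e^{i\alpha}\Psi\}$ forever. No symmetry of the perturbation is assumed.

For $\gamma>0$, solutions obey $d\mathcal F/dt=-2\gamma\|\partial_t\Phi\|^2$, so the same bound on $\Phi_\perp$ holds. If $g>0$, the last term in (14) keeps $|c|$ near $1$. The Hopfion is therefore stable in the dissipative model as well. It cannot decay into a vortex lattice, since no state has lower free energy.

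The winding numbers also tolerate errors in the trap. If $V$ changes by at most $\Delta$, then (3) places every new ground state within $(2N\Delta/\kappa)^{1/2}$ of the circle in $\mathcal H$. By elliptic regularity, it is then uniformly close on compact sets. For small $\Delta$, the winding on any fixed loop avoiding $Z$ is unchanged, although a multiple core may open into nearby strands.

Finally, the conclusion extends beyond the mean-field model. Lieb and Seiringer [16] treated rotating trapped bosons with a repulsive, radial, finite-range interaction in the Gross-Pitaevskii limit. They proved that every limit of the normalized ground-state one-body density matrices is a mixture of projections on minimizers of $E$. Our minimizer is unique, so in this limit the many-body ground state condenses completely into the Hopfion.

## V. Conclusions

We have shown that a single-component Hopfion can be the unique ground state of a rotating condensate. This holds for all ring and line charges, every $g\ge0$ and every $0<|\Omega|<1$. The vortex set is prescribed exactly in all of space, and the ring may be replaced by any knot or link.

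The result is an existence theorem. The trap is tailored to $\Omega$, $gN$ and the desired state, and it contains fine three-dimensional structure. We have not estimated the required layer spacing or the constant $\kappa$, and we do not claim that these traps can be built with present optics. How coarse the layers can be made for small $S$ and $m$ is the natural next question.
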